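\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\ITL}{\textsf{ITL}}
\newcommand{\Base}{\mathsf{B}}
\newcommand{\Fine}{\mathsf{F}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\rest}{\mathord{\upharpoonright}}
\newcommand{\UU}{\mathfrak{U}}
\newcommand{\Alg}{\mathfrak{A}}

\begin{document}
\title{A Finest Theory of Intensions for the Theory of Types}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
How closely can intensions follow syntax in classical type theory? The
Russell--Myhill paradox shows that they cannot follow it completely. We show
that in Muskens's intensional type logic \ITL{} there is a best approximation.
A \emph{structure principle} infers identities between constituents from
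identities between compounds of the same form. Over a base theory that contains
Choice and keeps the types as small as Cantor's theorem allows, all structure
principles that are consistent separately are consistent together. They form a
single finest theory of intensions, covering all finite types with unrestricted
comprehension. We determine which principles of Russell's original form belong
to this theory, and we show that it implies the Generalized Continuum Hypothesis
throughout the hierarchy over the propositions. If the bound on the size of the
types is dropped, no finest theory exists.
\end{abstract}

\section{Introduction}

On a structured conception of meaning, compounds of the same form have the same
intension only if their corresponding parts do. Writing $X\subset Y$ for the
proposition that every $X$ is a $Y$, we obtain as one instance
\begin{equation}\label{russell}
\forall XYZ\,((X\subset Z)=(Y\subset Z)\to X=Y).
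\end{equation}
If the variables range over properties of propositions, (\ref{russell})
provides an injection of these properties into the propositions, and so
contradicts Cantor's theorem. The argument goes back to
Russell~\cite[\S500]{russell}. Myhill~\cite{myhill} turned it against the most
fine-grained version of Church's logic of sense and denotation~\cite{church},
and it remains the main objection to structured propositions
(Dorr~\cite{dorr}, Goodman~\cite{goodman}).

Muskens~\cite{muskens} gave classical type theory a semantics in which
Extensionality fails and nothing is assumed about the nature of intensions. His
logic \ITL{} can keep logically equivalent sentences apart, as a theory of the
propositional attitudes requires. But it refutes (\ref{russell}), so some
distinctions cannot be drawn in it. How many can?

The answers available so far concern particular ways of retreating from
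(\ref{russell}). Walsh~\cite{walsh} avoids the paradox by restricting
comprehension. Fritz, Lederman and Uzquiano~\cite{flu} keep classical
higher-order logic and show that structure is consistent when restricted to
closed expressions. Fritz~\cite{fritz} finds two quantified principles, one
about the operands of a conjunction and one about the instances of a
generalization, that are consistent separately but not together. This last
result suggests that there may be nothing better to hope for than a collection
of incompatible compromises.

We show that for a large class of principles there is one best compromise. A
\emph{structure principle} says that if certain compounds are identical to
others of the same form, then at least one of certain identities between their
constituents holds. There is no restriction on the types, on the complexity of
the compounds, or on the number of premises. Consistency is understood relative
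to a base theory $\Base$, which says that the types are infinite and
well-orderable and fixes their relative sizes. Our main result, Theorem
\ref{main}, is this:
\begin{quote}
\emph{The structure principles that are separately consistent with $\Base$ are
jointly consistent with $\Base$.}
\end{quote}
So one model satisfies every structure principle that $\Base$ does not refute.
The resulting theory has mathematical content that one would not expect of a
theory of meaning. Principles with just two premises make it prove
$2^\kappa=\kappa^+$ whenever $\kappa$ is the size of a complex type.

The proof depends on a cardinal transfer theorem for arbitrary finite gaps. That
theorem is a forcing counterpart of Jensen's gap-$n$ theorem for $L$ (see
Devlin~\cite{devlin} for gap two, and Irrgang~\cite{irrgang} for references to
Jensen's unpublished general proof). Since we must start from an arbitrary
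nonstandard model, we prove the version we need in full. The proof uses neither
fine structure nor higher-gap morasses, but its duplication steps and its
treatment of limits are adapted from Velleman's work on simplified
morasses~\cite{velleman1,velleman2}.

Section \ref{informal} explains the strategy, and section \ref{terms} defines
structure principles and the base theory. In section \ref{models} we combine
algebras into intensional models. Section \ref{schemes} prepares the transfer
theorem, which is proved together with the main theorem in section
\ref{existence}. Section \ref{inside} describes some of the contents of the
finest theory and considers the role of the assumptions, including the effect of
$\lambda$-conversion.

\section{Informal Analysis}\label{informal}

An operation that builds propositions out of properties of propositions maps a
large set into a small one. It may therefore be viewed as a colouring, and a
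structure principle as the statement that some finite pattern of equal colours
does not occur. Patterns of this kind are what Shelah calls \emph{identities}
(see \cite[\S1]{shelah}). Principle (\ref{russell}) forbids a pattern that no
colouring can avoid, but many other patterns can be avoided.

Suppose that two colourings of the same set avoid one pattern each. Their
product then avoids both. Muskens's semantics leaves room for such products,
since an intension need only determine its extension and can carry any further
information we like. In particular it can carry several colours at once.

The difficulty lies in getting colourings of the \emph{same} set. That two
principles are consistent gives us two unrelated nonstandard models, each with
its own opinion about which sets exist. We shall replace each of them by an
algebra whose domains really have cardinalities
$\aleph_1,\ldots,\aleph_{n+1}$, in a universe satisfying the Generalized
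Continuum Hypothesis (GCH). Transfer of this kind can fail even under GCH (see
\cite{silverq}), so we obtain it by forcing. The forcing preserves cardinals and
GCH and can therefore be repeated for the next principle. As consistency is an
arithmetical matter, the final result depends neither on forcing nor on GCH.

\section{Terms and Principles}\label{terms}

We recall \ITL{} from \cite{muskens}. There are finitely many basic types, and
$\langle\alpha_1\ldots\alpha_n\rangle$ is a \emph{complex} type whenever the
$\alpha_i$ are types. Propositions have type $\langle\rangle$. Terms are built
from variables, countably many constants and $\bot$ by application, abstraction
and inclusion $A\subset B$. Every compound term has complex type. We write
$\varphi\to\psi$ for $\varphi\subset\psi$, $\top$ for $\bot\to\bot$,
$\forall x\varphi$ for $(\lambda x.\top)\subset(\lambda x.\varphi)$, and $A=B$
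for $\forall x(xA\to xB)$.

An \emph{intensional model} consists of disjoint non-empty domains $D_\alpha$, a
function $I$ giving each term $A$ of type $\alpha$ an intension
$I(a,A)\in D_\alpha$ under each assignment $a$, and a function $E$ giving each
$d\in D_{\langle\alpha_1\ldots\alpha_n\rangle}$ an extension
$E(d)\subseteq D_{\alpha_1}\times\cdots\times D_{\alpha_n}$. It is required that
$I(a,x)=a(x)$, that $I(a,A)$ depend only on the values of the free variables of
$A$, and that $I(a,A\{x:=B\})=I(a[I(a,B)/x],A)$ when $B$ is free for $x$ in $A$.
Moreover, $V=E\circ I$ must satisfy
\begin{equation}\label{clauses}
\begin{aligned}
V(a,\bot)&=0,\\
V(a,AB)&=\{\langle\vec d\rangle\mid\langle I(a,B),\vec d\rangle\in V(a,A)\},\\
V(a,\lambda x.A)&=\{\langle d,\vec d\rangle\mid
 \langle\vec d\rangle\in V(a[d/x],A)\},\\
V(a,A\subset B)&=1\iff V(a,A)\subseteq V(a,B).
\end{aligned}
\end{equation}
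A model is \emph{normal} if $=$ expresses identity. We call it \emph{full} if
every relation between its domains is an extension. Full models are normal.
Muskens proves that a set of sentences is consistent in \ITL{} iff it has a
countable normal model. Comprehension is unrestricted, but $\lambda$-conversion
need not preserve intensions.

\begin{definition}
An occurrence of a subterm $B$ in $A$ is \emph{free} if no free variable of $B$
is bound in $A$ at that occurrence. If $A$ is not a variable, its
\emph{immediate constituents} $B_1,\ldots,B_k$ are its maximal free proper
subterm occurrences. Replacing them by typed holes gives a \emph{constructor}
$C$, and we write $A=C[B_1,\ldots,B_k]$. The \emph{constituents} of a term are
the term itself and the constituents of its immediate constituents.
\end{definition}

\noindent For example, $X$ and $Y$ are the immediate constituents both of
$X\subset Y$ and of $\lambda u.(Xu\to Yu)$. A substitution that captures no
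variables does not change which of the original subterm occurrences are free, so
\begin{equation}\label{subst}
C[B_1,\ldots,B_k]\{x:=B\}\quad\mbox{is}\quad
C[B_1\{x:=B\},\ldots,B_k\{x:=B\}].
\end{equation}
Thus terms can be read as first-order terms in the many-sorted signature of
constructors. Every intensional model gives an algebra for this signature, with
$C(\vec d)=I(a[\vec d/\vec v],C[\vec v])$ for fresh $\vec v$. By the conditions
on $I$, evaluation in this algebra agrees with $I$.

\begin{definition}
A \emph{structure principle} is the universal closure of a formula
\[
(A_1\sigma_1=A_1\sigma_1'\land\cdots\land A_m\sigma_m=A_m\sigma_m')
\to(x_1=y_1\lor\cdots\lor x_k=y_k),
\]
where the $A_l$ are terms, the $x_l,y_l$ are variables, and the
$\sigma_l,\sigma_l'$ substitute variables for variables without capture.
\end{definition}

\noindent A principle $P$ is thus also a universal first-order sentence in
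finitely many sorts and constructors. An \emph{algebra for} $P$ is an algebra in
this finite signature that satisfies $P$. Every normal model of $P$ yields one.

Give basic types \emph{rank} $-1$ and let
$r(\langle\alpha_1\ldots\alpha_n\rangle)=
1+\max\{-1,r(\alpha_1),\ldots,r(\alpha_n)\}$. Propositions and relations between
individuals have rank $0$, while attitudes and generalized quantifiers have rank
$1$. The rank of a term is that of its type. Let $t_0=\langle\rangle$ and
$t_{k+1}=\langle t_k\rangle$, so that $r(t_k)=k$.

\begin{definition}
The \emph{base theory} $\Base$ consists of the following statements, formalized
by quantifying over relations.
\begin{enumerate}
\item[(B1)] The basic types and $\langle\rangle$ are Dedekind infinite.
\item[(B2)] Every type can be well-ordered.
\item[(B3)] Type $\alpha$ injects into type $\beta$, if $\beta$ is complex and
$r(\alpha)\le r(\beta)$.
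\item[(B4)] $\exists R\,\forall XY(\forall x(RXx\leftrightarrow RYx)\to X=Y)$,
for $X,Y$ of type $t_{k+1}$ and $x$ of type $t_k$.
\end{enumerate}
\end{definition}

\noindent Axiom (B3) is itself a consequence of structure principles, namely
$(\lambda\vec x.R\vec xv)=(\lambda\vec x.R\vec xw)\to v=w$, with $v,w$ of type
$\alpha$ and both sides of the premise of type $\beta$. Axiom (B4) says that
there are no more properties than sets. It is what remains of Extensionality
when application is replaced by an unspecified relation, and it identifies no
particular intensions. Together the axioms say that if there are $\kappa$
propositions, a complex type of rank $k$ has $\beth_k(\kappa)$ elements.

\section{Intensional Models from Algebras}\label{models}

The next lemma carries out the product construction of section \ref{informal}.
Pairing a tag with an arbitrary extension is the device of
Takahashi~\cite{takahashi} and Prawitz~\cite{prawitz}, also used in
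\cite{muskens}. Here the tags include values in the given algebras.

\begin{lemma}[Combination]\label{combine}
Let $2^{\aleph_0}\le\kappa_0$ and $2^{\kappa_k}\le\kappa_{k+1}$ for all $k$. Let
$\Alg_1,\ldots,\Alg_m$ be algebras for the structure principles
$P_1,\ldots,P_m$, in which basic sorts are infinite and each complex sort
$\alpha$ has cardinality $\kappa_{r(\alpha)}$. Then some full model satisfies
all the $P_i$ and \textup{(B1)--(B3)}, and gives distinct closed terms distinct
intensions. It satisfies \textup{(B4)} if $2^{\kappa_k}=\kappa_{k+1}$ for all
$k$.
\end{lemma}
\begin{proof}
Call $\langle i,A\rangle$ \emph{relevant} if $A$ is a constituent of one of the
terms $A_l$ of $P_i$, and \emph{compound} if in addition $A$ is neither closed
nor a variable. For basic $\alpha$, let $D_\alpha$ be countably infinite and let
distinct constants denote distinct elements. For
$\alpha=\langle\alpha_1\ldots\alpha_n\rangle$, let $D_\alpha$ be a disjoint copy
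of
\[
\mathcal P(D_{\alpha_1}\times\cdots\times D_{\alpha_n})\times
\kappa_{r(\alpha)}\times S_\alpha\times
\prod_{\langle i,A\rangle}\Alg_{i,\alpha}.
\]
Here $S_\alpha$ consists of the closed terms of type $\alpha$ and a dummy $*$,
and the product is over the finitely many compound pairs of type $\alpha$. By
induction, $|D_\alpha|=\kappa_{r(\alpha)}$. Let $E$ be the first projection. The
\emph{shape} of an element is its coordinate in $S_\alpha$. In basic types it is
the constant denoting the element, or $*$ if there is none.

For each sort $\alpha$ of $\Alg_i$ choose an injection
$e_i\colon D_\alpha\to\Alg_{i,\alpha}$. For relevant $\langle i,A\rangle$ of
type $\alpha$, define $g_{i,A}\colon D_\alpha\to\Alg_{i,\alpha}$ as follows. It
is $e_i$ if $A$ is a variable, it is constantly the value of $A$ in $\Alg_i$ if
$A$ is closed, and otherwise it is the projection to coordinate
$\langle i,A\rangle$.

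Define $I$ by recursion on terms, with $I(a,x)=a(x)$. Suppose that
$A'=C[B_1',\ldots,B_k']$ has complex type, and put $d_l=I(a,B_l')$. The
coordinates of $I(a,A')$ are these.
\begin{itemize}
\item Its extension is given by (\ref{clauses}), or is an arbitrary fixed
relation if $A'$ is a constant. Its second coordinate is $0$.
\item Its shape is $C$ filled with the shapes of the $d_l$, or $*$ if one of
these is $*$.
\item Its coordinate $\langle i,A\rangle$ is
$C^{\Alg_i}(g_{i,B_1}(d_1),\ldots,g_{i,B_k}(d_k))$ if $A=C[B_1,\ldots,B_k]$ has
the same constructor, and a fixed default otherwise.
\end{itemize}
The conditions on $I$ follow by induction on terms. For the extension this is
the usual argument from (\ref{clauses}). The other coordinates depend only on
$C$ and $\vec d$, so for them (\ref{subst}) applies. We therefore have a full
model, and the claims about $\Base$ follow by counting. The intension of a
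closed term has that term as its shape.

For relevant $\langle i,A\rangle$, induction on $A$ shows that
$g_{i,A}(I(a,A))$ is the value of $A$ in $\Alg_i$ under $e_i\circ a$. Suppose
that $a$ satisfies a premise $A_l\sigma_l=A_l\sigma_l'$ of $P_i$, so that
$I(a\circ\sigma_l,A_l)=I(a\circ\sigma_l',A_l)$. Applying $g_{i,A_l}$, we find
that $e_i\circ a$ satisfies this premise in $\Alg_i$. Hence, if $a$ satisfies
all premises, $e_i\circ a$ satisfies the conclusion. So does $a$, since $e_i$ is
injective.
\end{proof}

\section{Schemes}\label{schemes}

It remains to find algebras of the right cardinalities. Let $\mathrm{ZFC}^-$ be
set theory without Power Set, but with Collection and the well-ordering
principle. Let $H_j$ consist of the sets of hereditary cardinality less than
$\omega_j$.

\begin{theorem}[Transfer]\label{transfer}
Assume GCH and let $n\ge1$. Let $U$ be any model of $\mathrm{ZFC}^-$ in which
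$H_{n+1}$ is a set and $2^{\omega_j}=\omega_{j+1}$ for $j<n$. Let $\Alg\in U$ be
an algebra with finitely many sorts and operations, each sort being one of the
ordinals $\omega_0,\ldots,\omega_n$ of $U$. Then some forcing that preserves
cardinals and GCH adds an algebra elementarily equivalent to $\Alg$ in which the
sorts corresponding to $\omega_j$ have cardinality $\aleph_{j+1}$.
\end{theorem}

\noindent A reader who accepts this may go on to Theorem \ref{main}. The idea of
the proof is to describe $\aleph_{j+1}$ elements of $H_j$ by a list of
$\aleph_{j+1}$ instructions, called a scheme. Forcing then provides a scheme of
length $\aleph_j$ that accounts for everything in $H_{j-1}$ definable from these
elements, and the step is repeated until $j=0$.

Let $T$ be the theory of $U$ with constants for $\Alg$ and for a well-ordering
of $H_{n+1}$, and let $\UU$ be a sufficiently saturated model of $T$. Until the
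end of the proof, `formula' means a standard formula in the language of $T$, and
`definable' means without parameters. The symbols $\omega_j$ and $H_j$, and all
set-theoretic notions applied to elements of $\UU$, have their sense in $\UU$.
The cardinals $\aleph_j,\lambda,\mu$ and the ordinals that index schemes are the
real ones.

The properties of elements of $\UU$ introduced below are each expressed by a set
of formulas. By saturation, such properties are closed under existential
quantification. An assertion that every solution of a set $\Phi$ of formulas
extends to a solution of a set $\Psi$ means that $T\cup\Phi$ implies the
appropriate existential quantification of each finite part of $\Psi$. It is
therefore independent of $\UU$ and is preserved by forcing. After forcing we
choose $\UU$ anew.

\begin{definition}
Let $j\le n$. A \emph{$j$-set} is an $N\in\UU$ with $N\subseteq H_{j+1}$ and
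$|N|<\omega_j$ which, if $j\ge1$, also satisfies the following.
\begin{enumerate}
\item $\omega_{j-1}\subseteq N$, and every subset of $N$ of size
$<\omega_{j-1}$ belongs to $N$.
\item Every formula with parameters in $N$ that has a solution in $H_{j+1}$ has
one in $N$.
\end{enumerate}
\end{definition}

\noindent Every subset of $H_{j+1}$ of size $<\omega_j$ is included in a
$j$-set. For $j\ge1$ one closes off under finitely many formulas, using
$\omega_{j-1}^{<\omega_{j-1}}=\omega_{j-1}$, and then applies saturation.
Saturation also extends clause 2 to sets of formulas. If $j\ge1$, any element of
$N$ of size $<\omega_j$ is a subset of $N$. In particular, $N\cap H_j$ is
transitive and $H_{j-1}\subseteq N$.

A \emph{similarity} is a bijection in $\UU$ between $j$-sets that preserves all
formulas and fixes the elements of $H_j$ in its domain. We now code $j$-sets, up
to similarity, by elements of $H_j$.

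\begin{definition}
Let $A=\langle A^1,A^2\rangle\in H_j$. A \emph{realization} of $A$ is a
bijection $\rho\in\UU$ from $A^1$ onto a $j$-set such that $\rho(a)=a$ whenever
$\rho(a)\in H_j$, and such that for every formula $\varphi$ and all $\vec a$ in
$A^1$,
\[\langle\varphi,\vec a\rangle\in A^2\iff\varphi(\rho(\vec a)).\]
$A$ is a \emph{$j$-form} if it has a realization. An \emph{arrow}
$\pi\colon A\to B$ between $j$-forms is a function $A^1\to B^1$ such that, for
some realization $\tau$ of $B$, the composite $\tau\pi$ realizes $A$ and, if
$j\ge1$, both $A$ and $\tau\pi$ belong to $\ran\tau$.
\end{definition}

\noindent We shall use the following facts without further mention.
\begin{itemize}
\item Two realizations of $A$ differ by a similarity, and a realization followed
by a similarity is a realization. Hence $A^\circ=H_j\cap\ran\rho$ does not
depend on the realization $\rho$.
\item In the definition of an arrow any realization $\tau$ will do. Indeed, for
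$j\ge1$ a similarity $\sigma$ on $\ran\tau$ fixes $A$ and the elements of $A^1$,
so it sends the element $\tau\pi$ to $\sigma\circ\tau\pi$. It follows that
arrows compose.
\item Every $W\subseteq H_{j+1}$ of size $<\omega_j$ is included in the range of
a realization $\tau$ of some $j$-form $B$. Take a $j$-set including $W$, rename
its elements outside $H_j$, and obtain $B^2$ by saturation. If $\rho$ realizes
$A$ and $W\supseteq\{A,\rho\}\cup\ran\rho$, then $\tau^{-1}\rho$ is an arrow. If
$j\ge1$ and $W$ belongs to a $j$-set $N$, then $B$ and $\tau$ can be found in
$N$.
\item If $j\ge1$ and there is an arrow $B\to A$, then $A^\circ$ contains $B$,
the elements of $B^1$, and all arrows into $B$.
\end{itemize}

\begin{lemma}[Reflection]\label{reflect}
Let $j\ge1$, let $\iota\colon C\to A$ and $\chi\colon A\to B$ be arrows of
$j$-forms, and let $K$ be a $(j-1)$-set containing $A,B,\iota,\chi$. There are a
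similarity $\sigma$ of $K$ onto a $(j-1)$-set $K'$ and an arrow
$z\colon\sigma(B)\to A$ such that $\sigma$ fixes $K\cap A^\circ$ pointwise and
\[z\circ\sigma(\chi)\circ\sigma(\iota)=\iota.\]
Moreover, $\langle K,\vec a\rangle$ and $\langle K',\sigma(\vec a)\rangle$
satisfy the same formulas for all $\vec a$ in $K$.
\end{lemma}
\begin{proof}
Let $\tau$ realize $B$. Then $N=\ran(\tau\chi)$ is a $j$-set containing
$e=\tau\chi\iota$, and $K\cap N=K\cap A^\circ$. Choose a bijection
$k\colon d\to K$ with $d<\omega_{j-1}$, and let $i_B,i_\chi,i_\iota$ be the
indices of $B,\chi,\iota$. Consider these conditions on a function $k'$ with
domain $d$ and a function $\tau'$:
\begin{enumerate}
\item $\varphi(k',\vec\imath\,)\leftrightarrow\varphi(k,\vec\imath\,)$, for each
formula $\varphi$ and all $\vec\imath$ in $d$;
\item $k'(i)=k(i)$ whenever $k(i)\in N$;
\item $\tau'$ realizes $k'(i_B)$ and
$\tau'\circ k'(i_\chi)\circ k'(i_\iota)=e$.
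\end{enumerate}
Each set $\{\vec\imath\mid\varphi(k,\vec\imath\,)\}$ is a subset of $N$ of size
$<\omega_{j-1}$, and so is $k\cap(d\times N)$. The conditions can therefore be
expressed with parameters in $N$. They are satisfied by $k,\tau$, and hence by
some $k',\tau'\in N$. Put $\sigma=k'k^{-1}$ and $z=(\tau\chi)^{-1}\tau'$. As
$H_{j-1}\subseteq N$, conditions 1 and 2 give the claims about $\sigma$. As
$\sigma(B),\tau'\in N$, condition 3 gives those about $z$.
\end{proof}

We next describe the lists of instructions. Write $=^*$ for equality at all but
finitely many places.

\begin{definition}
A \emph{spine} of length $\Lambda$ is a sequence of functions
$b_\nu\colon\nu\to2$, for $\nu<\Lambda$, such that $b_\xi=^*b_\nu\rest\xi$ when
$\xi<\nu$. A \emph{path} $u\colon\xi\to\nu$, where $\xi<\nu$, is a function
$u\colon[\xi,\nu)\to2$ with $u=^*b_\nu\rest[\xi,\nu)$.

\emph{Names} are generated as follows. The symbol $z_\xi$ is a name at $\xi+1$.
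If $a$ is a name at $\xi$ and $u\colon\xi\to\nu$, then $a^u$ is a name at $\nu$.
If $\vec a$ is a non-empty list of names at $\nu$ and $F$ is a definable
operation on $H_{j+1}$, then $F(\vec a)$ is a name at $\nu$.
\end{definition}

\noindent Paths are closed under restriction to intervals and under
concatenation, written $uv$. The two paths $\xi\to\xi+1$ are written $\xi0$ and
$\xi1$.

\begin{definition}
A \emph{$j$-scheme} of length $\Lambda$ is a spine together with, for each
$\xi+1<\Lambda$, an \emph{instruction}. This consists of a finite list
$\vec a_\xi$ of names at $\xi$ and a set of formulas
$\Psi_\xi(x_0,x_1,\vec y,z)$.

A \emph{solution} assigns a $j$-form $A_\nu$ to each $\nu$, an arrow
$\pi_u\colon A_\xi\to A_\nu$ to each path $u\colon\xi\to\nu$, and a value in
$A_\nu^1$ to each name at $\nu$. Writing names for their values, we require:
\begin{enumerate}
\item $\pi_{uv}=\pi_v\pi_u$ and $a^u=\pi_u(a)$;
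\item $\rho(F(\vec a))=F(\rho(\vec a))$, for names $\vec a$ at $\nu$ and
realizations $\rho$ of $A_\nu$;
\item $\Psi_\xi(\tau\pi_{\xi0},\tau\pi_{\xi1},\vec a_\xi,\tau(z_\xi))$, for some
realization $\tau$ of $A_{\xi+1}$.
\end{enumerate}
Every instruction of a scheme must be \emph{sound}. This means that, given a
solution of the initial segment of length $\xi+1$, an $i<2$ and a realization
$\rho_i$ of $A_\xi$, there are a realization $\rho_{1-i}$ of $A_\xi$ and a
$z\in H_{j+1}$ with $\Psi_\xi(\rho_0,\rho_1,\vec a_\xi,z)$.
\end{definition}

\noindent The \emph{trivial} instruction $x_0=x_1$ is always sound.

Every scheme has a solution, since a solution below $\nu$ can be extended to
$\nu$. By saturation it is enough to meet finitely many of the new requirements.
At $\nu=\xi+1$, apply soundness and take a realization whose range contains
$A_\xi,\rho_0,\rho_1,z$, the elements of $\ran\rho_0\cup\ran\rho_1$, and the
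finitely many values needed for clause 2. At a limit $\nu$, finitely many paths
into $\nu$ all end with a common segment $t=b_\nu\rest[\xi,\nu)$. Choose $A_\nu$
and $\pi_t$ in the same way and put $\pi_{ut}=\pi_t\pi_u$.

For the rest of this section fix a $j$-scheme with $j\ge1$. Since $j$-sets are
then closed under definable operations, a solution is determined by its
\emph{variables} $A_\nu$, $\pi_u$ and $z_\xi$. We need to solve parts of the
scheme and afterwards fill in what was left out.

\begin{definition}
Let $X\subseteq\Lambda$. An \emph{$X$-path} is a path $u\colon\xi\to\nu$ with
$\xi,\nu\in X$ such that $\zeta+1\in X$ whenever $u(\zeta)\ne b_\nu(\zeta)$. The
\emph{variables of $X$} are the $A_\nu$ with $\nu\in X$, the $\pi_u$ for
$X$-paths $u$, and the $z_\xi$ with $\xi+1\in X$. $X$ is \emph{closed} if it
contains $0$, has a greatest element, and satisfies:
\begin{enumerate}
\item if $\xi+1\in X$, then $\xi\in X$ and $\vec a_\xi$ involves only $X$-paths
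and variables of $X$;
\item if $\zeta<\nu<\nu'$ with $\nu,\nu'\in X$ and
$b_\nu(\zeta)\ne b_{\nu'}(\zeta)$, then $\zeta+1\in X$.
\end{enumerate}
A \emph{solution on} a closed $X$ gives values to the variables of $X$, subject
to the requirements that involve only these.
\end{definition}

\noindent By clause 2, $X$-paths are closed under concatenation and under
splitting at elements of $X$.

\begin{lemma}\label{closure}
Let $X$ be closed and let $W\subseteq\Lambda$ be finite and non-empty. Then $X$
can be enlarged to a closed set including $W$ by adding finitely many ordinals
$\le\max W$ one at a time, with all intermediate sets closed.
\end{lemma}
\begin{proof}
First, $W$ is included in a finite closed set with the same maximum $\gamma$. We
use induction on $\gamma$, the case $\gamma=0$ being trivial. Let $W'$ consist
of $0$, the elements of $W\cap\gamma$, and the ordinals that clause 1 demands
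for $\gamma$. Let $\eta=\max W'<\gamma$. Add to $W'$ each $\zeta+1\le\eta$ with
$b_\eta(\zeta)\ne b_\gamma(\zeta)$, close off by the induction hypothesis, and
add $\gamma$. Clause 2 holds for $\gamma$ by comparison with $b_\eta$.

Now take a finite closed $Y\supseteq W\cup\{\max X\}$. Then $X\cup Y$ is closed,
by comparison with $b_{\max X}$. Each clause demands only ordinals no larger
than those which give rise to the demand, so every $X\cup(Y\cap\eta)$ is closed.
Add the elements of $Y$ up to $\max W$ in increasing order.
\end{proof}

\begin{lemma}[Insertion]\label{insert}
Let $X$ and $X^+=X\cup\{\gamma\}$ be closed, where $\gamma\notin X$. There are a
finite list $\vec x$ of variables of $X$, a set of formulas
$\Theta(K,\vec x,z)$, and for each new variable of $X^+$ a definable function of
$z$ and finitely many variables of $X$, with the following property. Let $s$ be
a solution on $X$ whose values lie in a set $K\subseteq H_j$ of size
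$<\omega_{j-1}$. Then some $z\in H_j$ satisfies $\Theta(K,s(\vec x),z)$, and for
every such $z$ the functions extend $s$ to a solution on $X^+$.
\end{lemma}
\begin{proof}
We use induction on $\gamma$. If $\gamma<\max X$, let $\nu$ be the least element
of $X$ above $\gamma$. It is a limit ordinal, and $t=b_\nu\rest[\gamma,\nu)$ is
the only $X^+$-path $\gamma\to\nu$. In this case also let $\tau$ realize
$A_\nu$, with range $N$.

\emph{Case 1: $\gamma=\xi+1$.} The restriction of $s$ to $X\cap(\xi+1)$ can be
extended to cover any finitely many ordinals $\le\xi$. This follows from Lemma
\ref{closure} and the induction hypothesis, since by saturation the values of
any solution lie in a set that is finite in $\UU$. By saturation again, the
restriction extends to all of $\xi+1$. So the soundness of instruction $\xi$
applies to $s$.

If $\gamma>\max X$, soundness gives $A_\gamma,\pi_{\xi0},\pi_{\xi1},z_\xi$ as
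before. Otherwise let $i=b_\nu(\xi)$, so that $u=(\xi i)t$ is the only $X$-path
$\xi\to\nu$. Apply soundness to $\rho_i=\tau\pi_u$. Since $\rho_i$, $A_\xi$ and
$\vec a_\xi$ are in $N$, we can find $\rho_{1-i}$ and the witness $w$ in $N$.
Next find in $N$ a form $A_\gamma$ with a realization $\tau'$ whose range
contains $A_\xi,\rho_0,\rho_1,w$. Put
\[\pi_{\xi0}=\tau'^{-1}\rho_0,\quad\pi_{\xi1}=\tau'^{-1}\rho_1,\quad
z_\xi=\tau'^{-1}(w),\quad\pi_t=\tau^{-1}\tau'.\]
Then $\pi_t\pi_{\xi i}=\pi_u$.

Let $z$ be the tuple of the new objects. Let $\Theta$ say that they are of the
right kinds, obey instruction $\xi$ and, if $\gamma<\max X$, satisfy the last
equation. Splitting an $X^+$-path at $\xi$, $\gamma$ and $\nu$, where
applicable, leaves only $X$-paths and the paths $\xi0,\xi1,t$. So the remaining
arrows are defined by composition. The last equation ensures that this agrees
with $s$.

\emph{Case 2: $\gamma$ is a limit.} If $\gamma>\max X$, there is just one
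$X^+$-path $\max X\to\gamma$. Let $z$ consist of a form $A_\gamma$ and an arrow
for that path, and define the other arrows by composition.

Otherwise let $W=N\cap(K\cup\{\tau\circ k\mid k\in K\})$, using those $k$ that
are functions into $A_\nu^1$. As $|W|<\omega_{j-1}$, we have $W\in N$. Hence $N$
contains a form $A_\gamma$ and a realization $\tau'$ of it whose range includes
$W$. Let $\pi_t=\tau^{-1}\tau'$ and $z=\langle A_\gamma,\pi_t\rangle$. Let
$\Theta$ say that $\pi_t\colon A_\gamma\to A_\nu$ is an arrow and that, for some
realization $\tau$ of $A_\nu$, the set $W$ just defined is included in
$\ran(\tau\pi_t)$.

For an $X^+$-path $u\colon\xi\to\gamma$, the path $ut$ is an $X$-path, so
$A_\xi$ and $\tau\pi_{ut}$ are in $W$. Thus $\Theta$ implies that
$\pi_u=\pi_t^{-1}\pi_{ut}$ is an arrow $A_\xi\to A_\gamma$. Arrows out of
$A_\gamma$ are obtained by composing with $\pi_t$. There are no other new paths
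and no new instructions, and the laws of composition follow from those for $s$
since $\pi_t$ is injective.
\end{proof}

\section{Model Existence}\label{existence}

The following property of spines will yield a chain condition. Generic spines
have it too, which allows us to repeat the forcing.

\begin{definition}
Let $\mu$ be regular. A spine of length $\mu^+$ is \emph{guessing} if the
following holds. Suppose that $\delta<\theta_\delta<\mu^+$ for each
$\delta<\mu^+$ of cofinality $\mu$, and that $G$ assigns an element of
$\delta\times\mu$ to every path $g\colon\delta\to\theta$ with $\delta$ of
cofinality $\mu$ and $\theta\ge\theta_\delta$. Then the domain of $G$ contains
paths $g'\colon\delta'\to\theta'$ and $g\colon\delta\to\theta$ such that
\[\theta'<\delta,\qquad G(g')=G(g),\qquad b_{\delta'}g'=b_\delta\rest\theta'.\]
\end{definition}

\begin{lemma}[Descent]\label{descent}
Assume GCH. Let $\mu$ be regular, $\lambda=\mu^+$ and $j\ge1$. Let $S$ be a
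$j$-scheme of length $\lambda^+$ with a guessing spine. Some forcing that
preserves cardinals and GCH adds a $(j-1)$-scheme $S'$ of length $\lambda$ with
a guessing spine such that, in this and all further extensions, the following
holds. For every solution $s'$ of $S'$ there is a solution $s$ of $S$ such that
each element of $H_{j-1}$ definable from $s$ is the value of a name in $s'$.
\end{lemma}
\begin{proof}
A \emph{condition} is a triple $p=\langle h,X,f\rangle$ such that
\begin{itemize}
\item $h$ is a $(j-1)$-scheme of length $\ell+1$, where $0<\ell<\lambda$;
\item $X\subseteq\lambda^+$ is closed for $S$ and $|X|<\lambda$;
\item $f$ assigns a name of $h$ at $\ell$ to each variable of $X$;
\item for every solution of $h$ and every realization $\rho$ of its last form,
the assignment $\rho f\colon x\mapsto\rho(f(x))$ is a solution of $S$ on $X$.
\end{itemize}
We put $q<p$ if $h_q$ properly end-extends $h_p$, $X_p\subseteq X_q$, and there
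is a \emph{link}. By this we mean a path $w\colon\ell_p\to\ell_q$ such that
$f_p(x)^w$ and $f_q(x)$ have the same value in all solutions of $h_q$, for each
variable $x$ of $X_p$. Links concatenate, so the order is transitive. There is a
condition with $X=\{0\}$, whose one instruction says that $z$ is a $j$-form. By
GCH there are $\lambda$ possibilities for $h$ and at most $\lambda^+$
conditions. Whenever we append an instruction to $h$, we put
$b_{\ell+1}=b_\ell(\ell0)$.

\medskip\noindent\emph{Step 1: enlarging $X$.} Given a closed $X\cup\{\gamma\}$,
take $\Theta$ and $\vec x$ from Lemma \ref{insert}. Append the instruction with
names $f(\vec x)$ and formulas
\[x_0=x_1,\qquad\Theta(\ran x_0,x_0(\vec y),z).\]
It is sound by that lemma. Assign $f(x)^{\ell0}$ to each old variable $x$, and
name the new variables by applying the functions of the lemma to these names and
$z_\ell$. The result is a stronger condition. Hence any enlargement provided by
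Lemma \ref{closure} can be carried out by strengthening a condition.

\medskip\noindent\emph{Step 2: the $\lambda^+$-chain condition.} Let a condition
$p_\delta$ be given for each $\delta<\lambda^+$ of cofinality $\lambda$, and
choose $\theta_\delta$ above $\delta$ and $X_{p_\delta}$. For each path
$g\colon\delta\to\theta$ of $S$ with $\theta\ge\theta_\delta$, Step 1 gives
$p_g=\langle h,X,f\rangle\le p_\delta$ such that $g$ is an $X$-path and
$\max X=\theta$. As $X\cap\delta$ is bounded in $\delta$, a further enlargement
below $\delta$ ensures that $R=X\cap\delta$ has a greatest element $\xi$. Let
$u=b_\delta\rest[\xi,\delta)$. Given $\xi$, there are at most $\lambda$
possibilities for the following data: $h$, $R$, the restriction of $f$ to the
variables of $R$, and the names $f(A_\delta)$ and $f(\pi_u)$. Let
$G(g)\in\delta\times\lambda$ consist of $\xi$ and an index for these data.

Take $g'\colon\delta'\to\theta'$ and $g\colon\delta\to\theta$ as in the
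definition of guessing. We show that $p_{g'}=\langle h,X',f'\rangle$ and
$p_g=\langle h,X,f\rangle$ are compatible. Note that $X\cap X'=R$. Put
$u'=b_{\delta'}\rest[\xi,\delta')$ and $v=b_\delta\rest[\theta',\delta)$, so
that $u=u'g'v$.

The set $Z=X\cup X'$ is closed. Only clause 2 needs checking, for
$\zeta<\nu'\in X'$ and $\delta\le\nu\in X$ with
$b_{\nu'}(\zeta)\ne b_\nu(\zeta)$. If $b_\nu(\zeta)\ne b_\delta(\zeta)$, then
$\zeta+1\in X$. Otherwise $b_{\nu'}(\zeta)\ne b_\delta(\zeta)$, and then
$\zeta+1\in X'$ because $b_\delta\rest\theta'=b_{\delta'}g'$ is an $X'$-path.

The only $Z$-path $\theta'\to\delta$ is $v$. Suppose that $s$ and $s'$ are
solutions on $X$ and $X'$ that agree on $R$, and that $z$ is an arrow
$s'(A_{\theta'})\to s(A_\delta)$ with
\begin{equation}\label{glue}
z\circ s'(\pi_{g'})\circ s'(\pi_{u'})=s(\pi_u).
\end{equation}
Putting $\pi_v=z$ and composing, we obtain a solution on $Z$. It agrees with $s$
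by (\ref{glue}), since every $X$-path from $R$ to $X\setminus R$ has $u$ as a
segment.

Now append to $h$ an instruction whose names are $a=f(A_\delta)=f'(A_{\delta'})$,
$b=f'(A_{\theta'})$, $c=f'(\pi_{g'})$ and $d=f(\pi_u)=f'(\pi_{u'})$. It says of
$\rho_0,\rho_1,z$ that
\begin{enumerate}
\item $\rho_0(y)=\rho_1(y)$ whenever $\rho_1(y)\in\rho_1(a)^\circ$;
\item $z$ is an arrow $\rho_0(b)\to\rho_1(a)$ of $j$-forms, and
$z\circ\rho_0(c)\circ\rho_0(d)=\rho_1(d)$.
\end{enumerate}
We check soundness. Given $\rho_1$, apply Lemma \ref{reflect} to $\ran\rho_1$
and let $\rho_0=\sigma\rho_1$. Given $\rho_0$, apply the lemma to
$K=\ran\rho_0$, obtaining $\sigma,K',z$, and write $\vec k$ for
$\rho_0(a,b,c,d)$. By the last sentence of the lemma and saturation, there are
$\sigma^*,z^*$ such that $\langle K,\vec k,\sigma^*,z^*\rangle$ and
$\langle K',\sigma(\vec k),\sigma,z\rangle$ satisfy the same formulas. Then
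$\sigma^*$ is a similarity \emph{onto} $K$, and
$\rho_1=(\sigma^*)^{-1}\rho_0$ and $z^*$ are as required.

Whenever this instruction is obeyed, $s=\rho_1f$ and $s'=\rho_0f'$ are solutions
on $X$ and $X'$. The values that $s$ gives to the variables of $R$ lie in
$s(A_\delta)^\circ$, so $s$ and $s'$ agree on $R$ by clause 1. Clause 2 is
(\ref{glue}). Assign $f(x)^{\ell1}$ to the variables of $X$, $f'(x)^{\ell0}$ to
the other variables of $X'$, $z_\ell$ to $\pi_v$, and the names of the
appropriate composites to the remaining variables of $Z$. This gives a condition
below $p_g$ and $p_{g'}$, with links $\ell1$ and $\ell0$.

\medskip\noindent\emph{Step 3: distributivity.} Let a condition $p$ and at most
$\lambda$ maximal antichains be given. By Step 2 there is $\eta<\lambda^+$ above
$X_p$ and above the sets $X$ of all members of these antichains. Let $Q$ consist
of the pairs $\langle q,b\rangle$ where $q\le p$, $\max X_q=\eta$, and $b$ is a
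path $0\to\ell_q$ of $h_q$. Put $\langle q',b'\rangle<\langle q,b\rangle$ if
$q'<q$ and $b'=bw$ for a link $w$. By Step 1, $Q$ is non-empty.

Let $\langle q_i,b^i\rangle$ be a strictly descending sequence in $Q$ of limit
length $<\lambda$. It has the following \emph{canonical} lower bound. Let
$\ell=\sup\ell_{q_i}$ and $b=\bigcup b^i$. Extend $\bigcup h_{q_i}$ by putting
$b_\ell=b$, which gives a spine since each $b^i$ is a path. Let
$X=\bigcup X_{q_i}$, a closed set with maximum $\eta$. For a variable $x$ of $X$
let $f(x)=f_{q_i}(x)^w$, where $i$ is least such that $x$ is a variable of
$X_{q_i}$ and $w=b\rest[\ell_{q_i},\ell)$. Any later $i$ would give a name with
the same value. As each requirement on a solution involves only finitely many
variables, we have a condition, and we pair it with $b$.

Each element of $Q$ has an extension in $Q$ whose condition lies below a member
of any chosen one of the antichains. To find it, take a proper common extension
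with such a member and cut its set $X$ down to $X\cap(\eta+1)$. It follows that
the forcing adds no sequences of ordinals of length $<\lambda$. With Step 2 and
the bound on its size, this shows that it preserves cardinals and GCH. Trivial
instructions and canonical bounds make $\ell$ arbitrarily large below $\lambda$.
So the union $S'$ of the schemes in a generic filter $\Gamma$ is a
$(j-1)$-scheme of length $\lambda$.

\medskip\noindent\emph{Step 4: the spine of $S'$ is guessing.} Let $p$ force
that $\dot G$ and the $\dot\theta_\delta$ are as in the definition. There are
only $\lambda$ possible paths. Form $Q$ for antichains that decide each
$\dot\theta_\delta$, and that decide for each possible path $g$ whether
$\dot G(g)$ is defined and what its value is. For $c\in\lambda\times\mu$, let
$Q_c$ be the set of $\langle q,b\rangle\in Q$ such that, for some path
$g'\colon\delta'\to\theta'$ of $h_q$,
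\[q\Vdash\dot G(g')=c\qquad\mbox{and}\qquad b_{\delta'}g'=b\rest\theta'.\]
This set is downward closed. Build a strictly descending sequence
$\langle q_i,b^i\rangle$, $i<\mu$, such that for every
$c\in\ell_{q_i}\times\mu$, term $i+1$ either is in $Q_c$ or has no extension in
$Q_c$. This is possible because $Q$ is closed under sequences of length
$\le\mu$. The canonical bound has the form $\langle q,b_\delta\rangle$, where
$\delta=\ell_q$ has cofinality $\mu$.

Extend this bound to some $\langle q',b_\delta g\rangle$ such that $q'$ forces
$\dot\theta_\delta\le\ell_{q'}$. Extend it further to some
$\langle q'',b''\rangle$ such that $q''\Vdash\dot G(g)=c$, for some
$c\in\delta\times\mu$. Then $g$ witnesses $\langle q'',b''\rangle\in Q_c$. By
construction some $\langle q_{i+1},b^{i+1}\rangle$ is already in $Q_c$, with a
witness $g'\colon\delta'\to\theta'$. We have $\theta'<\delta$ and
$b_{\delta'}g'=b_\delta\rest\theta'$, and $q''$ forces $\dot G(g')=\dot G(g)$.

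\medskip\noindent\emph{Step 5: lifting solutions.} Let $s'$ solve $S'$. For
$p\in\Gamma$ take a realization $\rho$ of the form that $s'$ assigns to
$\ell_p$. Let $\Sigma_p$ consist of the formulas true of $\rho f_p$, together
with the equations $F(\vec x)=c$ true of it, where $F$ is a definable operation
on $H_j$ and $c\in H_{j-1}$. In such an equation $c$ is the image under $\rho$
of the value of the name $F(f_p(\vec x))$. As $c\in H_{j-1}$, it is that value
itself. So $\Sigma_p$ does not depend on $\rho$. If $q<p$ has link $w$ and
$\tau$ realizes the form at $\ell_q$, then $\tau f_q$ extends $(\tau\pi_w)f_p$,
and so $\Sigma_p\subseteq\Sigma_q$. Hence $\bigcup_{p\in\Gamma}\Sigma_p$ is
finitely satisfiable. By Step 1 it involves all variables of $S$, and any $s$
that satisfies it is as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{transfer}]
Let $S_n$ be the $n$-scheme of length $\aleph_{n+1}$ with trivial instructions
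and all $b_\nu$ constantly $0$. Its spine is guessing, as one sees by applying
Fodor's lemma to the values of $G$ on the zero paths $\delta\to\theta_\delta$.
Apply Lemma \ref{descent} $n$ times, obtaining $j$-schemes $S_j$ of length
$\aleph_{j+1}$ for all $j\le n$. In the final extension take a solution $s_0$ of
$S_0$ and lift it successively to solutions $s_j$ of $S_j$.

Let $M_j$ be the set of elements of $H_j$ definable from $s_j$, the values of
names included. Then $|M_j|\le\aleph_{j+1}$ and
$M_j\cap H_{j-1}\subseteq M_{j-1}$. For $M=M_n$ it follows that
$|M\cap\omega_j|\le\aleph_{j+1}$. The definable well-ordering provides Skolem
functions, so the elements of $\Alg$ that lie in $M$ form an elementary
subalgebra.

The forms of $s_n$ are distinct, since $A_\xi\in A_\nu^1$ for $\xi<\nu$. As
there is a definable bijection between $H_n$ and $\omega_n$, we get
$|M\cap\omega_n|=\aleph_{n+1}$. For $a\in M\cap\omega_{j+1}$, the least
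injection $a\to\omega_j$ maps $M\cap a$ into $M\cap\omega_j$. Thus
$|M\cap\omega_{j+1}|\le|M\cap\omega_j|^+$. By downward induction,
$|M\cap\omega_j|=\aleph_{j+1}$ for all $j\le n$.
\end{proof}

We return to \ITL. Let $\Fine$ be $\Base$ together with all structure principles
$P$ for which $\Base\cup\{P\}$ is consistent.

\begin{theorem}[Finest Theory]\label{main}
$\Fine$ has a normal model in which distinct closed terms have distinct
intensions. Hence $\Fine$ is the greatest consistent extension of $\Base$ by
structure principles.
\end{theorem}
\begin{proof}
By compactness it is enough to treat finitely many principles $P_1,\ldots,P_m$
of $\Fine$. The claim is then arithmetical, so we may assume GCH, by passing to
$L$, and we may prove it in a forcing extension.

Let $P$ be one of the $P_i$ and take a countable normal model of
$\Base\cup\{P\}$. Let $n\ge1$ bound the ranks of the sorts of $P$. We use the
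standard interpretation of set theory in higher-order logic (cf.\
Zbierski~\cite{zbierski}). Consider the pointed binary relations on
$D_{t_{n+2}}$ that are extensions in the model and that it regards as
well-founded and extensional. Modulo the isomorphisms in the model, they form a
model $U_0$ of $\mathrm{ZFC}^-$. Separation comes from comprehension, while
Collection and well-ordering come from (B1) and (B2). Only the extensions of
these relations matter, so Extensionality is not used. The model $U_0$ contains
a copy $\Alg$ of the algebra for $P$. By (B3) and (B4), if $\kappa$ is the size
of $D_{\langle\rangle}$ in $U_0$, then $\kappa_k=\beth_k(\kappa)$ exists in
$U_0$ for $k\le n+2$. Complex sorts of rank $k$ have size $\kappa_k$ there, and
basic sorts are infinite of size at most $\kappa$.

Force over $U_0$ successively with the collapses
$\mathrm{Col}(\omega_k,\kappa_k)$, for $k=0,\ldots,n$. Before step $k\ge1$ the
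forcing done so far has a dense set of size $\kappa_{k-1}$, and
$|\kappa_{k-1}|=\omega_{k-1}$. So at that point
$2^{\omega_{k-1}}=\kappa_k=\kappa_k^{\omega_{k-1}}$. Step $k$ therefore has size
$\kappa_k$, adds no $\omega_{k-1}$-sequences, and makes $|\kappa_k|=\omega_k$.
The final model $U$ satisfies the hypotheses of Theorem \ref{transfer}. In $U$,
the complex sorts of rank $k$ have size $\omega_k$ and the basic sorts have size
$\omega$.

Theorem \ref{transfer} now gives, in an extension of the real universe, an
algebra for $P$ whose basic sorts are infinite and whose complex sorts of rank
$k$ have cardinality $\aleph_{k+1}$. Do this for $P_1,\ldots,P_m$ in turn.
Cardinals and GCH are preserved, so Lemma \ref{combine} applies at the end, with
the cardinals $\aleph_1,\aleph_2,\ldots$
\end{proof}

\begin{corollary}
If $\Base\vdash\lnot P_1\lor\cdots\lor\lnot P_m$ for structure principles $P_i$,
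then $\Base\vdash\lnot P_i$ for some $i$.
\end{corollary}

\noindent The extensions of constants were arbitrary in Lemma \ref{combine}. We
may therefore let a belief predicate hold of exactly those propositions whose
shapes lie in a given set of sentences. So $\Fine$ is compatible with any
specification of which sentences an agent believes.

\section{Inside the Finest Theory}\label{inside}

We first consider principles of the form Russell used. Let $x$ be free in $A$,
and let $A'$ result from replacing each free variable $y$ of $A$ by a fresh
$y'$. As before, we may assume GCH when proving consistency.

\begin{proposition}
The universal closure of $A=A'\to x=x'$ belongs to $\Fine$ iff some free
occurrence of $x$ lies in no constituent of $A$ whose rank is below that of $x$.
\end{proposition}
\begin{proof}
Suppose there is no such occurrence, and fix the values of the other variables.
The value of $A$ is then determined by the values of finitely many terms of rank
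below $r(x)$. By $\Base$ and Cantor's theorem there are fewer possibilities for
these than for $x$, so $\Base$ refutes the principle.

Suppose there is such an occurrence. Take countably infinite basic sorts, and
complex sorts $\alpha$ of size $\aleph_{r(\alpha)+1}$. Let
$\kappa=\aleph_{r(x)+1}$. Label the elements of each sort by ordinals below
$\kappa$, injectively in ranks $\le r(x)$ and surjectively in ranks $\ge r(x)$.
If the values of a constructor $C$ have rank $\ge r(x)$, let $C(\vec d)$ be an
element whose label codes the labels of $\vec d$. Interpret the other
constructors arbitrarily. Following the given occurrence inwards, we recover the
label of $x$, and hence $x$, from the value of $A$. Now apply Lemma
\ref{combine}.
\end{proof}

\noindent For example, in $\Fine$ a conditional determines its antecedent and
consequent, and $Xa$ determines $X$ and $a$ when $a$ is an individual.

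With two premises, more of (\ref{russell}) can be saved. For $X,Y$ of type
$t_{k+1}$ define a term $X*_kY$ of type $t_k$. It is $X\subset Y$ if $k=0$, and
$\lambda x.\forall u(Xu\to(Yu\to ux))$ otherwise. In either case $X$ and $Y$ are
its only open immediate constituents. Let $C_k$ be the universal closure of
\[(X*_kY=X'*_kY\ \land\ X*_kY=X*_kY')\to(X=X'\lor Y=Y').\]
This says that in each such compound at least one of the two constituents cannot
be replaced without a change of meaning.

\begin{theorem}\label{gch}
Every $C_k$ belongs to $\Fine$. Consequently $\Fine$ proves $2^\kappa=\kappa^+$
for the cardinality $\kappa$ of each complex type.
\end{theorem}
\begin{proof}
Both parts adapt Sierpi\'nski's decomposition of the plane~\cite{sierpinski}.
Let $\kappa=\aleph_{k+1}$, and choose injections $e_y\colon y+1\to\kappa$ for
$y<\kappa^+$. Let $x*y$ code $\langle0,e_y(x)\rangle$ if $x\le y$, and
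$\langle1,e_x(y)\rangle$ otherwise. In the first case $x*y$ and $y$ determine
$x$, and in the second $x*y$ and $x$ determine $y$. This gives an algebra for
$C_k$, and Lemma \ref{combine} shows that $C_k\in\Fine$.

Now argue from (B1)--(B3) and $C_k$, with $\kappa$ the size of $t_k$. Suppose
that $t_{k+1}$ has more than $\kappa^+$ elements, and fix a set $W$ of
$\kappa^+$ of them. For each $Y$ choose distinct $X,X'\in W$ with
$X*_kY=X'*_kY$. Two distinct $Y,Y'$ must yield the same $X$, the same $X'$ and
the same common value, which contradicts $C_k$. So
$2^\kappa\le|t_{k+1}|\le\kappa^+$. By (B3) every complex type is equinumerous
with some $t_k$.
\end{proof}

\begin{corollary}
If ZFC is consistent, it does not decide whether $\Base\cup\{C_0,C_1\}$ has a
full model.
\end{corollary}
\begin{proof}
Under GCH it has one, by the last proof and Lemma \ref{combine}. In any full
model, $\kappa=|D_{t_1}|$ is a successor cardinal with $2^\kappa=\kappa^+$. By
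Easton's theorem~\cite{easton}, it is consistent that $2^\kappa>\kappa^+$ for
every regular $\kappa$.
\end{proof}

\noindent The bound (B4) on the size of the types cannot be omitted from the
main theorem.

\begin{proposition}
There are two structure principles that are consistent with \textup{(B1)--(B3)}
separately but not together.
\end{proposition}
\begin{proof}
One is $C_0$. The other, $P$, has variables of type $t_2$, premises
\[(X\subset Y)=(X\subset Z),\qquad(X\subset Z)=(Y\subset Z),\qquad
X*_1Y=X*_1Z,\]
and conclusion $X=Y\lor X=Z\lor Y=Z$.

Assume GCH, and let $\kappa_0=\aleph_1$ and $\kappa_{k+1}=\aleph_{\omega+k}$.
Let sort $t_2$ consist of the functions $\omega\to\aleph_\omega$. For $x\ne y$,
let $x\subset y$ be the least $i$ with $x(i)\ne y(i)$, and let $x*_1y=y(i)$. If
distinct $x,y,z$ satisfy the first two premises, then $y$ and $z$ differ at the
common value $i$, so the third premise fails. By Lemma \ref{combine}, $P$ is
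consistent with (B1)--(B3).

Now argue from (B1)--(B3) and $C_0$, following Erd\H{o}s and Rado~\cite{er}. By
the proof of Theorem \ref{gch}, $|t_1|=2^\kappa$, where $\kappa=|t_0|$. For
$W\subseteq t_2$ of size $\le\kappa$ and $z\notin W$, call the function
$x\mapsto\langle x\subset z,x*_1z\rangle$ on $W$ the pattern of $z$ over $W$.
There are at most $2^\kappa$ patterns over $W$. Closing off in $\kappa^+$ steps,
we find $N\subseteq t_2$ of size $2^\kappa$ such that, for every such
$W\subseteq N$, every pattern over $W$ is that of an element of $N\setminus W$.
Take $z\notin N$. Choose distinct $x_i\in N$, for $i<\kappa^+$, such that $x_i$
has the pattern of $z$ over its predecessors. For some $i<i'$ we have
$(x_i\subset z)=(x_{i'}\subset z)$, and then $x_i,x_{i'},z$ refute $P$.
\end{proof}

Finally we consider $\lambda$-conversion, which is optional in \ITL. Let
$\Base^\lambda$ be $\Base$ together with the identities expressing $\alpha$-,
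$\beta$- and $\eta$-conversion. Fix a number of arguments for each constant. The
\emph{rigid} terms are built from variables and closed terms by $\subset$ and by
applying constants to their fixed numbers of arguments. A structure principle is
rigid if its terms $A_l$ are.

\begin{theorem}
The rigid principles that are separately consistent with $\Base^\lambda$ are
jointly consistent with $\Base^\lambda$.
\end{theorem}
\begin{proof}
Read a rigid principle in the signature whose operations are inclusion and the
applied constants, and whose individual constants are the maximal closed rigid
subterms. For finitely many principles, the proof of Theorem \ref{main} gives
algebras $\Alg_i$ of the required sizes in a model of GCH.

In place of the domains of Lemma \ref{combine}, take countably infinite basic
domains, let
$D_{\langle\rangle}=2\times\aleph_1\times\prod\Alg_{i,\langle\rangle}$, and let
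$D_{\langle\alpha\vec\beta\rangle}$ consist of all functions from $D_\alpha$ to
$D_{\langle\vec\beta\rangle}$. Then $|D_\alpha|=\aleph_{r(\alpha)+1}$ for
complex $\alpha$. For each complex $\alpha\ne\langle\rangle$, a surjection onto
$\prod\Alg_{i,\alpha}$ provides coordinates $\langle i,A\rangle$ for the
compound pairs of the present signature. Define the $g_{i,A}$ as before.
Interpret inclusion and the applied constants by functions whose values have the
coordinates prescribed in Lemma \ref{combine} and, in the case of inclusion, the
correct truth value. Give application and abstraction their standard meanings,
and let $E(d)$ be the set of tuples that $d$ sends to true propositions. This is
a full model of $\Base^\lambda$, and the last paragraph of the proof of Lemma
\ref{combine} applies unchanged.
\end{proof}

\section{Conclusion}

The Russell--Myhill paradox forces some compounds with different constituents to
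share an intension. We have shown that, given $\Base$, it never forces a choice
between structure principles: all those that are not refutable can be adopted at
once. The semantics of \ITL{} makes this possible, since it lets one intension
carry the distinctions demanded by many principles. The price is a commitment
about the sizes of power sets. A theory of meaning that draws all these
distinctions also settles instances of the Generalized Continuum Hypothesis.

We have not given a decision procedure for $\Fine$. The principles outside it
are recursively enumerable, but we do not know whether those inside it are. We
also leave open whether Choice can be removed from the base theory, and whether
the theorem for $\lambda$-conversion extends beyond rigid principles.

\end{document}
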